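\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Sample Complexity of Diameter Clustering]{The Sample Complexity of Diameter Clustering in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Dar, Parnas, and Ron showed that a small sample suffices to test whether a point set in $\R^d$ splits into $k$ clusters of diameter $1$ or is $\eps$-far from splitting into $k$ clusters of diameter $1+\beta$, and also to find an approximate clustering. The known exponents of $1/\beta$ in the query complexity were $(d-1)/4$ from below and $d$ from above. For fixed $d$, we prove that finding an approximate clustering takes $\Theta(k\eps^{-1}\beta^{-(d-1)/2})$ queries. For testing, we prove that the exponent is exactly $(d-1)/4$ when $k=1$ or $d=2$, and that it lies between $(d-2)/2$ and $(d-1)/2$ in all other cases.
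\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the number of points of a large data set that one must read in order to cluster it by diameter. Our goal is to resolve the gap between the upper and lower bounds in the work of Alon, Dar, Parnas, and Ron \cite{ADPR}, which introduced clustering to property testing.

\subsection{Context}
Let $X$ be a list of $n$ points in $\R^d$, where $d\geq 2$ is fixed, and let $\eps,\beta\in(0,1]$. We call $X$ \emph{$(k,b)$-clusterable} if it is covered by $k$ sets of diameter at most $b$. An \emph{approximate clustering} of $X$ consists of at most $k$ subsets of $\R^d$, each of diameter at most $1+\beta$, whose union omits at most $\eps n$ entries of $X$. If none exists, we call $X$ \emph{far}. Two tasks were studied in \cite{ADPR}:
\begin{itemize}
\item \emph{Testing.} Accept if $X$ is $(k,1)$-clusterable, and reject if $X$ is far.
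\item \emph{Finding.} Given that $X$ is $(k,1)$-clusterable, output an approximate clustering.
\end{itemize}
We write $T_d(k,\eps,\beta)$ and $F_d(k,\eps,\beta)$ for the least number of queries to $X$ with which these tasks can be solved with probability $2/3$, uniformly in $n$.

The algorithm of \cite{ADPR} reads $\widetilde O(k^2\eps^{-1}(2/\beta)^{2d})$ points. Czumaj and Sohler \cite{CS} lowered the cost of testing to $\widetilde O(k\eps^{-1}(1+2/\beta)^{d})$. In the other direction, \cite{ADPR} proves that testing requires $\Omega(\beta^{-(d-1)/4})$ queries, already for $k=1$ and constant $\eps$. To our knowledge, these have remained the best bounds for general $k$. They leave the exponent of $1/\beta$ undetermined by a factor of more than four.

\subsection{Contributions}
Our first result settles the complexity of finding, in all three parameters. Throughout, $c$ and $C$ denote positive constants that depend only on $d$, unless we say otherwise.

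\begin{theorem}\label{Thm:Find}
For all $k\geq 1$ and $\eps,\beta\leq c$,
\[F_d(k,\eps,\beta)=\Theta\big(k\eps^{-1}\beta^{-(d-1)/2}\big).\]
\end{theorem}

We next show that with two or more clusters, testing is nearly as hard as finding.

\begin{theorem}\label{Thm:Test}\mbox{}
\begin{itemize}
\item[(i)] We have $T_d(k,\eps,\beta)\leq Ck\eps^{-1}\beta^{-(d-1)/2}$.
\item[(ii)] For each $d\geq 3$ and $t\geq 2$, there is $c=c(d,t)>0$ such that for all $k\geq 2$ and $\eps,\beta\leq c$,
\[T_d(k,\eps,\beta)\geq c\,\eps^{-1}\big(k\beta^{-(d-2)/2}\big)^{1-1/t}.\]
\end{itemize}
\end{theorem}

In the two cases that Theorem~\ref{Thm:Test}\,(ii) excludes, namely one cluster and two dimensions, the exponent in the lower bound of \cite{ADPR} turns out to be optimal.

\begin{theorem}\label{Thm:Special}\mbox{}
\begin{itemize}
\item[(i)] We have $T_d(1,\eps,\beta)\leq C\eps^{-1}\beta^{-(d-1)/4}$.
\item[(ii)] We have $T_2(k,\eps,\beta)\leq Ck^2\eps^{-1}\beta^{-1/4}\log\frac{2k}{\eps\beta}$.
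\item[(iii)] For $k\geq1$ and $\eps,\beta\leq c$, we have $T_d(k,\eps,\beta)\geq c\sqrt k\,\eps^{-1}\beta^{-(d-1)/4}$.
\end{itemize}
\end{theorem}

Part (iii) is the lower bound of \cite{ADPR}, with the dependence on $k$ and $\eps$ added. Our testers are non-adaptive and never reject a clusterable input. Our lower bounds hold for adaptive algorithms with two-sided error.

To summarize the results on testing, define the exponent
\[\gamma(d,k)=\sup_{\eps>0}\ \limsup_{\beta\to0}\ \frac{\log T_d(k,\eps,\beta)}{\log(1/\beta)}.\]

\begin{corollary}\label{Cor:Exponent}
If $k=1$ or $d=2$, then $\gamma(d,k)=(d-1)/4$. Otherwise,
\[\frac{d-2}{2}\leq\gamma(d,k)\leq\frac{d-1}{2}.\]
\end{corollary}

Thus the coefficient of $d$ in the exponent is $1/4$ for one cluster and $1/2$ for any larger number. For $k\geq2$ and $d\geq3$ we fall short of the exact testing exponent, as an additive gap of $1/2$ remains. We count only queries, and make no claims about running time.

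\subsection{Proof Strategy}
For the general upper bound, we cover all sets of diameter $1$ in a fixed ball by $\exp(O(\beta^{-(d-1)/2}))$ sets of diameter $1+\beta$ (Lemma~\ref{Lem:Containers}). A first sample locates the clusters roughly, and a union bound over these covering sets then applies.

For the bounds with exponent $(d-1)/4$, we show that if $X$ is far, then every \emph{fixed} $k$-coloring of $\R^d$ is refuted by a birthday collision (Lemma~\ref{Lem:Collision}). When $k=1$, there is only one coloring. In the plane, it is enough to refute the colorings defined by a few lines.

The main new construction is the one behind Theorem~\ref{Thm:Test}\,(ii). The longest diagonals of a regular polygon with an odd number of vertices form an odd cycle, which obstructs a partition into two clusters. We rotate the polygon about an axis through one vertex. Each edge of the cycle that avoids this vertex crosses the axis, so it becomes \emph{shorter} when its endpoints are taken from different copies. This lets us place $\Omega(\beta^{-(d-2)/2})$ odd cycles so that they interact only at the common vertex (Lemma~\ref{Lem:Cycles}). We then arrange that a tester learns nothing until it has read an entire cycle.

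\subsection{Related Work on Sampling and Covering}
If clusters are measured by radius rather than diameter, then $\widetilde O(dk/\eps)$ samples suffice even for $\beta=0$, because a ball has few parameters \cite{ADPR}. For diameter in a general metric space, $O(k/\eps)$ samples suffice when $\beta=1$ \cite{ADPR}. We use the greedy procedure behind the latter result as the first stage of our algorithm.

Lesnick and McCabe \cite[Lemma 3.1]{LM} prove a covering statement of the same form as Lemma~\ref{Lem:Containers} for spaces of doubling dimension $d$, with $\exp(O(\beta^{-d}))$ sets. The smaller Euclidean count that we need comes from Bronshtein's theorem \cite{Bro}. Our union bounds are the usual Occam and sample compression arguments of learning theory \cite{BEHW,LW}. Hiding information from samples that have few collisions is a standard way to prove lower bounds; see, e.g., \cite{RRSS}.

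\subsection{Outline}
Section~\ref{Sec:Prelim} collects the background. Section~\ref{Sec:Upper} proves the upper bounds, and Section~\ref{Sec:Lower} proves the lower bounds.

\section{Preliminaries}\label{Sec:Prelim}
We first fix the query model, and then state the three geometric facts that we use.

\subsection{Queries and Samples}
The input $X=(x_1,\dots,x_n)$ may have repeated entries; this is only a convenience (see Remark~\ref{Rem:Distinct}). An algorithm knows $n,k,\eps,\beta$, and a query to the index $i$ returns $x_i$. For $A\subset\R^d$, let $\mu(A)$ be the fraction of entries of $X$ that lie in $A$.

A \emph{sample of size $m$} consists of the entries at $m$ independent, uniformly random indices. The \emph{canonical tester} draws a sample and accepts if and only if the sample is $(k,1)$-clusterable. It accepts every $(k,1)$-clusterable input, so only far inputs require analysis.

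\subsection{Nets on Spheres}
The following is a standard consequence of comparing the volumes of spherical caps.

\begin{lemma}\label{Lem:Nets}
Fix $s\geq1$, and let $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] There is a set of $O(\delta^{-s})$ points of the unit sphere $S^s$ such that every point of $S^s$ is within distance $\delta$ of one of them.
\item[(ii)] For fixed $a>0$, the sphere $S^s$ contains $\Omega(\delta^{-s})$ points whose pairwise distances all lie in $[\delta,a]$.
\end{itemize}
\end{lemma}

\subsection{Entropy of Convex Sets}
Let $B(z,r)$ denote the closed ball of radius $r$ about $z$.

\begin{theorem}[Bronshtein \cite{Bro}]\label{Thm:Bronshtein}
For $\delta\in(0,1]$, the non-empty compact convex subsets of $B(0,2)\subset\R^d$ can be partitioned into at most $\exp(C\delta^{-(d-1)/2})$ classes, such that any two sets in one class have Hausdorff distance at most $\delta$.
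\end{theorem}

\subsection{Separable Clusterings in the Plane}\mbox{}

\begin{theorem}[Capoyleas, Rote, and Woeginger \cite{CRW}]\label{Thm:CRW}
Every finite $(k,1)$-clusterable subset of $\R^2$ has a partition into at most $k$ sets of diameter at most $1$ whose convex hulls are pairwise disjoint.
\end{theorem}

\section{Proofs of the Upper Bounds}\label{Sec:Upper}

\subsection{Covering Clusters by Few Sets}\mbox{}

\begin{lemma}\label{Lem:Containers}
There is a family $\mathcal K$ of subsets of $\R^d$ such that
\begin{enumerate}
\item $\log|\mathcal K|\leq C\beta^{-(d-1)/2}$,
\item each member of $\mathcal K$ has diameter at most $1+\beta$,
\item each finite subset of $B(0,2)$ of diameter at most $1$ lies in a member of $\mathcal K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Thm:Bronshtein} with $\delta=\beta/2$. From each class that contains a set of diameter at most $1$, choose one such set $K$, and put $K+B(0,\beta/2)$ in $\mathcal K$. This set has diameter at most $1+\beta$ and contains every member of the class. Property (3) follows because a set and its convex hull have the same diameter.
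\end{proof}

\begin{proposition}\label{Prop:Cover}
There is an algorithm that draws a sample of size at most $Ck\eps^{-1}\beta^{-(d-1)/2}$ and has the following property for every $X$. With probability at least $4/5$, either the sample is not $(k,1)$-clusterable, or the algorithm outputs an approximate clustering of $X$.
\end{proposition}

\begin{proof}
The algorithm has two stages. The first stage starts with $Z=\emptyset$ and draws $\lceil40k/\eps\rceil$ points. It adds each point to $Z$ if its distance to every current point of $Z$ exceeds $1$. Let $B=\bigcup_{z\in Z}B(z,1)$.

Call $Z$ \emph{unfinished} if $|Z|\leq k$ and $\mu(B)<1-\eps/2$. While $Z$ is unfinished, each draw enlarges it with probability more than $\eps/2$. So the expected number of draws made while $Z$ is unfinished is at most $2(k+1)/\eps\leq4k/\eps$. By Markov's inequality, $Z$ is unfinished after the first stage with probability at most $1/10$. If $|Z|>k$, then the sample is not $(k,1)$-clusterable. We may therefore condition on a first stage with $|Z|\leq k$ and $\mu(B)\geq1-\eps/2$.

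Let $\mathcal U$ be the family of all unions
\[U=(z_1+K_1)\cup\dots\cup(z_k+K_k),\qquad z_i\in Z,\quad K_i\in\mathcal K.\]
There are at most $\binom{2k-1}{k}\leq4^k$ multisets $\{z_1,\dots,z_k\}$, so $|\mathcal U|\leq(4|\mathcal K|)^k$. The second stage draws
\[m=\lceil2\eps^{-1}\log(10|\mathcal U|)\rceil\leq Ck\eps^{-1}\beta^{-(d-1)/2}\]
further points. Call $U\in\mathcal U$ \emph{consistent} if it contains all of these points that lie in $B$. The algorithm outputs the $k$ sets that make up a consistent $U$, if there is one.

With probability at least $1-|\mathcal U|e^{-\eps m/2}\geq9/10$, every consistent $U$ satisfies $\mu(B\setminus U)\leq\eps/2$, and hence $\mu(U)\geq1-\eps$. It remains to show that a consistent $U$ exists when the sample is $(k,1)$-clusterable. Each cluster of the sample that meets $B$ lies in $B(z,2)$ for some $z\in Z$. By Lemma~\ref{Lem:Containers}\,(3), it lies in $z+K$ for some $K\in\mathcal K$, as required.
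\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Test}\,(i) and of the upper bound in Theorem \ref{Thm:Find}]
If $X$ is $(k,1)$-clusterable, then so is every sample, and the algorithm of Proposition~\ref{Prop:Cover} solves the finding task. If $X$ is far, then it has no approximate clustering. So the canonical tester with the same sample size rejects with probability at least $4/5$.
\end{proof}

\subsection{Refuting a Fixed Coloring}
Given a coloring $\chi\colon\R^d\to\{1,\dots,k\}$, a \emph{conflict} is a pair of points of the same color at distance greater than $1$.

\begin{lemma}\label{Lem:Collision}
Suppose that $X$ is far, and fix $\chi$. A sample of size $m$ has no conflict with probability at most
\[2\exp\Big(-c\min\Big\{\eps m,\ \frac{\eps^2m^2\beta^{(d-1)/2}}{k}\Big\}\Big).\]
\end{lemma}

\begin{proof}
Join two indices $a,b$ if $\chi(x_a)=\chi(x_b)$ and $|x_a-x_b|>1+\beta$. Take a maximal matching in this graph. After we delete the matched entries, each color class has diameter at most $1+\beta$. Since $X$ is far, the matching has more than $\eps n/2$ edges.

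By Lemma~\ref{Lem:Nets}\,(i) with $\delta=\sqrt\beta$, there is a set $V$ of at most $C\beta^{-(d-1)/2}$ unit vectors such that every unit vector has inner product at least $1-\beta/2$ with some $v\in V$. Orient each matching edge $(a,b)$ arbitrarily, and choose $v\in V$ with
\[\langle x_a-x_b,v\rangle>(1+\beta)(1-\beta/2)\geq1.\]
The \emph{type} of the edge is the pair consisting of its color and $v$.

Consider the $j$-th type that occurs, with direction $v$ and $e_j$ edges. Let $\tau$ be a median of the values $\langle x_b,v\rangle$ over these edges, and define
\[A_j=\{a\mid\langle x_b,v\rangle\geq\tau\},\qquad B_j=\{b\mid\langle x_b,v\rangle\leq\tau\},\]
where $(a,b)$ ranges over the edges of this type. Both sets have at least $e_j/2$ elements. We have $\langle x_a,v\rangle>\tau+1$ for all $a\in A_j$, so any entry indexed by $A_j$ conflicts with any entry indexed by $B_j$. Because the edges form a matching, all of the sets $A_j$ and $B_j$ are pairwise disjoint.

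Suppose first that the sample size is a Poisson variable with mean $m/2$. Then the numbers of draws from the sets $A_j$ and $B_j$ are independent Poisson variables. Their means are at least $\lambda_j=me_j/(4n)$, and $\sum_j\lambda_j\geq\eps m/8$. The probability of no conflict is at most
\begin{equation}\label{Eq:Product}
\prod_j\big(1-(1-e^{-\lambda_j})^2\big).
\end{equation}
If $\lambda_j>2$, then the $j$-th factor is at most $2e^{-\lambda_j}\leq e^{-\lambda_j/2}$. If $\lambda_j\leq2$, then $1-e^{-\lambda_j}\geq\lambda_j/3$, so the factor is at most $e^{-\lambda_j^2/9}$. The $\lambda_j$ of one of these two kinds sum to at least $\eps m/16$. In the first case, \eqref{Eq:Product} is at most $e^{-\eps m/32}$. In the second case, since there are at most $k|V|$ types, the Cauchy--Schwarz inequality bounds \eqref{Eq:Product} by
\[\exp\Big(-\frac{(\eps m/16)^2}{9k|V|}\Big).\]

Finally, the Poisson sample size is at most $m$ with probability at least $1/2$, and removing points creates no conflict. Passing to a sample of size exactly $m$ therefore at most doubles the bound.
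\end{proof}

\subsection{One Cluster and Two Dimensions}\mbox{}

\begin{proof}[Proof of Theorem \ref{Thm:Special}\,(i)]
Apply Lemma~\ref{Lem:Collision} to the constant coloring, with $m=\lceil C\eps^{-1}\beta^{-(d-1)/4}\rceil$ and $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Special}\,(ii)]
Let $X\subset\R^2$ be far. We run the canonical tester with
\[m=\lceil Ak^2\eps^{-1}\beta^{-1/4}\Lambda\rceil,\qquad\Lambda=\log\frac{2k}{\eps\beta},\]
where $A$ is a large absolute constant.

Suppose that the tester accepts. By Theorem~\ref{Thm:CRW}, the sampled points split into $k'\leq k$ non-empty clusters of diameter at most $1$ with disjoint convex hulls. For each pair of clusters, the distance between the hulls is attained between two segments, possibly degenerate, whose endpoints lie in the respective clusters. All shortest segments joining these two have the same perpendicular bisector, and this line strictly separates the two clusters.

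Give a point of the plane color $i$ if it lies strictly on the side of cluster $i$ for each of the $k'-1$ lines involving that cluster. At most one $i$ qualifies; if none does, use color $1$. Each sampled point receives the color of its cluster, so the sample has no conflict. Moreover, the coloring is determined by $k'$ and by an ordered list of $4\binom{k'}2\leq2k^2$ sampled points.

There are at most $km^{2k^2}$ choices of $k'$ and of the positions in the sample of the listed points. Fix one choice, and condition on the points at those positions. If they define a coloring as above, then it is now fixed, and at least $m-2k^2\geq m/2$ independent draws remain. By Lemma~\ref{Lem:Collision} and a union bound, the tester accepts with probability at most
\[2km^{2k^2}\exp\Big(-c\min\Big\{\frac{Ak^2\Lambda}2,\ \frac{A^2k^3\Lambda^2}4\Big\}\Big).\]
Since $\Lambda\geq\log2$ and $\log m\leq\log(2A)+3\Lambda$, this is less than $1/3$ when $A$ is large enough.
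\end{proof}

\section{Proofs of the Lower Bounds}\label{Sec:Lower}
Our lower bounds use configurations that contain many small obstructions to clustering, each of which can be repaired independently of the others.

\begin{definition}\label{Def:Gadget}
A \emph{$(\kappa,t,N)$-gadget} in $\R^d$ consists of a set $H$ of $\kappa$ points at pairwise distances greater than $1+\beta$, together with $N$ tuples of $t$ points each, such that
\begin{enumerate}
\item the union of $H$ with any one tuple is not $(\kappa,1+\beta)$-clusterable,
\item if at least one point is dropped from every tuple, then the union of $H$ with all remaining points is $(\kappa,1)$-clusterable.
\end{enumerate}
\end{definition}

\subsection{Construction of the Gadgets}
Both constructions use the inequality
\begin{equation}\label{Eq:Shrink}
(1+2\beta)^2(1-4\beta)=1-12\beta^2-16\beta^3<1.
\end{equation}

\subsubsection{Antipodal Pairs}
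We begin with the simpler construction, which is the one underlying the lower bound of \cite{ADPR}.

\begin{lemma}\label{Lem:Pairs}
For $\beta\leq c$, there is a $(1,2,N)$-gadget in $\R^d$ with $N\geq c\beta^{-(d-1)/2}$, in which the two points of each tuple are at distance $1+2\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Nets}\,(ii), there is a set $\Omega\subset S^{d-1}$ of the required size with pairwise distances in $[4\sqrt\beta,1]$. Let $H=\{0\}$, and take the tuples $\pm\frac{1+2\beta}2\omega$ for $\omega\in\Omega$. Property (1) is clear. Two points with opposite signs and directions $\omega\neq\omega'$ have squared distance
\[(1+2\beta)^2\big(1-|\omega-\omega'|^2/4\big),\]
which is less than $1$ by \eqref{Eq:Shrink}. Distances between points of the same sign, and distances to $0$, are at most $(1+2\beta)/2<1$. This gives (2).
\end{proof}

\subsubsection{Odd Cycles Through a Common Point}\mbox{}

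\begin{lemma}\label{Lem:Cycles}
Let $d\geq3$, and let $t\geq4$ be even. There is $c=c(d,t)>0$ such that for $\beta\leq c$, there is a $(2,t,N)$-gadget in $\R^d$ with $N\geq c\beta^{-(d-2)/2}$.
\end{lemma}

\begin{proof}
Let $L=t+1$ and $R=1/(2\cos\frac{\pi}{2L})$, so that $1/2<R<1$. For $j\in\{0,\dots,L-1\}$, define
\[p_j=(z_j,\rho_j)=(R\cos\theta_j,\,R\sin\theta_j),\qquad\theta_j=j\Big(\pi-\frac\pi L\Big).\]
As $L$ is odd, these are the vertices of a regular $L$-gon. Its longest diagonals have length $1$, and they join $p_j$ to $p_{j\pm1}$, with indices modulo $L$. Any other pair of vertices has distance at most
\begin{equation}\label{Eq:Second}
2R\cos\frac{3\pi}{2L}=1-4\sin^2\frac{\pi}{2L}\leq1-\frac4{L^2}.
\end{equation}
We have $\rho_j=(-1)^{j+1}R\sin(j\pi/L)$. Hence $\rho_0=0$, the numbers $\rho_1,\dots,\rho_{L-1}$ alternate in sign, and each has absolute value at least $1/L$. In particular,
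\begin{equation}\label{Eq:Signs}
\rho_j\rho_{j+1}\leq-1/L^2\qquad\text{for }1\leq j\leq L-2.
\end{equation}

Assume that $4\beta\leq1/L^2$. By Lemma~\ref{Lem:Nets}\,(ii), there are $\omega_0,\dots,\omega_N\in S^{d-2}$ with pairwise distances in $[2L\sqrt\beta,1/L]$, where $N\geq c\beta^{-(d-2)/2}$ once $\beta$ is small enough. Define
\[P_{i,j}=(1+2\beta)(z_j,\rho_j\omega_i)\in\R\times\R^{d-1}.\]
The point $o=P_{i,0}$ does not depend on $i$. Expanding the square gives
\begin{equation}\label{Eq:Distance}
|P_{i,j}-P_{i',j'}|^2=(1+2\beta)^2\big(|p_j-p_{j'}|^2+\rho_j\rho_{j'}|\omega_i-\omega_{i'}|^2\big).
\end{equation}
Thus, for each $i$, the points $o,P_{i,1},\dots,P_{i,t}$ form a cycle of odd length $L$ whose edges have length $1+2\beta$.

We claim that every pair of points which is not an edge of one of these cycles has distance less than $1$. There are two cases.
\begin{itemize}
\item If $j-j'\not\equiv\pm1\pmod L$, then by \eqref{Eq:Second}, the last factor in \eqref{Eq:Distance} is at most $1-4/L^2+1/L^2\leq1-4\beta$.
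\item If $j-j'\equiv\pm1\pmod L$ and the pair is not an edge, then $i\neq i'$ and $j,j'\neq0$. By \eqref{Eq:Signs}, the last factor is at most $1-|\omega_i-\omega_{i'}|^2/L^2\leq1-4\beta$.
\end{itemize}
In both cases the claim follows from \eqref{Eq:Shrink}.

Take $H=\{o,P_{0,1}\}$ and the tuples $(P_{i,1},\dots,P_{i,t})$ for $1\leq i\leq N$. Property (1) holds because an odd cycle has no proper $2$-coloring. If a point is dropped from every tuple, then by the claim, the remaining pairs at distance greater than $1$ form a forest. A proper $2$-coloring of this forest gives (2).
\end{proof}

\subsection{Lower Bounds for Testing}
We describe a hard input by filling $n$ named \emph{slots} with points, and then listing the slots in a uniformly random order. We may assume that an algorithm makes exactly $q\leq n$ distinct queries, and that each query also reveals the name of the slot. Whatever index is queried next, the slot found there is uniform among those not yet seen. So the sequence of slots seen is a uniformly random sequence of $q$ distinct slots, independent of the contents of the slots and of the algorithm's coins.

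\begin{proposition}\label{Prop:Lower}
For each $t\geq2$, there is $c=c(t)>0$ with the following property. If $\R^d$ contains a $(\kappa,t,N)$-gadget with $\kappa\in\{1,2\}$ and $N\geq1/c$, then for all $k\geq\kappa$ and $\eps\leq c$,
\[T_d(k,\eps,\beta)\geq c\,\eps^{-1}(kN)^{1-1/t}.\]
\end{proposition}

\begin{proof}
Let
\[h=\lfloor k/\kappa\rfloor,\qquad M=hN,\qquad p=2^{1-t},\qquad n=\lfloor pM/(4\eps)\rfloor.\]
Take $h$ translates of the gadget. If $h\kappa=k-1$, take also one extra point. Place these so far apart that no set of diameter $2$ meets two of them.

Assign a \emph{block} of $t$ slots to each of the $M$ tuples. Assign $2N$ slots to each point of each translate of $H$, and $2N$ slots to the extra point if there is one. This uses at most $(t+6)M$ slots, which is at most $n$ when $c$ is small. Fill the remaining slots with a point of the first translate of $H$.

For each block independently, we choose a random set $D\subset\{1,\dots,t\}$. If $j\notin D$, then slot $j$ of the block holds point $j$ of the tuple. If $j\in D$, then it holds a fixed point of the corresponding translate of $H$. In the \emph{odd} distribution, $D$ is uniform among the sets of odd size. In the \emph{even} distribution, it is uniform among the sets of even size.

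In the odd distribution, every $D$ is non-empty. So the input is $(k,1)$-clusterable, by Definition~\ref{Def:Gadget}\,(2).

In the even distribution, call a block \emph{intact} if $D=\emptyset$. The number $W$ of intact blocks is binomial with parameters $M$ and $p$. When $c$ is small we have $pM\geq40$, so Chebyshev's inequality gives $W\geq pM/2>\eps n$ with probability at least $9/10$. We claim that the input is then far.

To see this, consider at most $k$ sets of diameter at most $1+\beta$. Suppose that a translate has $w\leq N$ intact blocks and meets $s$ of the sets. Then at least $w+N(\kappa-s)$ entries in this translate are omitted:
\begin{itemize}
\item If $s>\kappa$, then this number is at most $0$.
\item If $s=\kappa$, then by Definition~\ref{Def:Gadget}\,(1), either a point of $H$ is omitted, which accounts for $2N$ entries, or an entry of each intact block is omitted.
\item If $s<\kappa$, then at least $\kappa-s$ points of $H$ are omitted, which accounts for $2N(\kappa-s)$ entries.
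\end{itemize}
Similarly, if the extra point lies in $s$ sets, then at least $N(1-s)$ of its entries are omitted. The values of $s$ sum to at most $k$, so at least $W$ entries are omitted in total. This proves the claim.

A tester therefore accepts with probability at least $2/3$ in the odd distribution, and at most $1/3+1/10$ in the even distribution. These differ by more than $1/5$. On the other hand, the restriction of $D$ to any $t-1$ positions is a uniformly random subset in both distributions. Hence, conditioned on any sequence of slots that contains no complete block, the two distributions give the same answers in law. A given block is read completely with probability at most $(q/n)^t$. It follows that $M(q/n)^t\geq1/5$, that is, $q\geq n(5M)^{-1/t}$. The result follows because $M\geq kN/3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Test}\,(ii) and \ref{Thm:Special}\,(iii)]
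For the former, we may increase $t$ so that it is even and at least $4$. Apply Proposition~\ref{Prop:Lower} to the gadget of Lemma~\ref{Lem:Cycles}. For the latter, apply it to the gadget of Lemma~\ref{Lem:Pairs}. In both cases, $N$ is large enough when $\beta$ is small.
\end{proof}

Corollary~\ref{Cor:Exponent} now follows from Theorems~\ref{Thm:Test} and~\ref{Thm:Special}, on letting $t\to\infty$.

\subsection{The Lower Bound for Finding}\mbox{}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:Find}]
Take $k$ distant translates of the gadget of Lemma~\ref{Lem:Pairs}. Let $M=kN$ and $n=\lfloor M/(20\eps)\rfloor$. For small $\eps$ and $\beta$, we have $n\geq3M$ and $M\geq160$.

Assign one slot to each of the $M$ pairs, and fill it with one of the two points of the pair, chosen uniformly and independently. Fill the other slots with the centers of the translates, using each center at least $2N$ times. The input is always $(k,1)$-clusterable.

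Suppose that an algorithm makes $q\leq n/40$ queries. By Markov's inequality, with probability at least $9/10$ it sees the slots of at most $M/4$ pairs. Condition on its coins and on any such sequence of answers. Its output is then fixed, and we may assume that it consists of at most $k$ sets of diameter at most $1+\beta$. The choices for the unseen pairs remain uniform and independent.

If at least $k/4$ translates meet no output set, then at least $M/2>\eps n$ entries are omitted. Suppose instead that fewer than $k/4$ do. The translates that meet two or more sets are no more numerous than those that meet none. So more than $k/2$ translates meet exactly one set, and together they contain at least $M/4$ unseen pairs.

An output set contains at most one point of each pair. Hence the entries of these unseen pairs are omitted independently, each with probability at least $1/2$. By Chebyshev's inequality, at least $M/16>\eps n$ of them are omitted with probability at least $1-16/M\geq9/10$.

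The algorithm therefore succeeds with probability at most $1/5$. We conclude that
\[F_d(k,\eps,\beta)>n/40\geq ck\eps^{-1}\beta^{-(d-1)/2}.\qedhere\]
\end{proof}

\begin{remark}\label{Rem:Distinct}
The lower bounds also hold if the entries of $X$ must be distinct. In our constructions, every distance is either less than $1$ or greater than $1+\beta$. So we may add to the content of each slot a small generic vector that depends only on the name of the slot. This reveals nothing, since we already allow the algorithm to see the name.
\end{remark}

\end{document}
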